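\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\logic}{$\mathcal{L}_{LF}$}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\atm}[2]{\{#1\vdash #2\}}
\newcommand{\To}{\longrightarrow}
\newcommand{\kd}{\kappa{\downarrow}}
\newcommand{\rn}[1]{\mbox{\textsl{#1}}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\ \rn{#3}}

\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Soundness for a Logic of LF Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The logic \logic\ of Nadathur and Southern has LF typing
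judgements as its atoms and quantifies over LF terms and contexts. Their
main result is that every rule of an associated sequent calculus is
coherent and sound. We give a shorter proof that covers all the rules,
including case analysis, induction and the LF meta-theorems. The various
operations on syntax are treated as one total operation of substitution,
heights are attached to terms instead of derivations, and each rule is
justified by passing a counterexample from its conclusion to a premise. A
single lifting lemma serves both stages of case analysis. The only result
taken from elsewhere is the normal form theorem for the simply typed
lambda calculus. We also identify a few details of the original
definitions that must be adjusted for the rule-by-rule statement to be
true.
\end{abstract}

\section{Introduction}\label{sec:intro}

A specification in the Edinburgh Logical Framework (LF)~\cite{hhp}
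represents the judgements of an object system by dependent types and its
derivations by terms. Properties of the object system thereby turn into
statements about which LF typing judgements are derivable. Nadathur and
Southern~\cite{ns21} designed the logic \logic\ for making such
statements, and a sequent calculus for proving them. They show that the
calculus is \emph{coherent}, meaning that a rule with a well-formed
conclusion has well-formed premises, and \emph{sound}, meaning that it
leads from valid premises to a valid conclusion. This result is the
foundation of the Adelfa proof assistant~\cite{adelfa}.

Our aim is to prove the same result with much less machinery. The
original argument uses four operations on syntax: hereditary substitution
(which is partial), substitution for context variables, permutation of
nominal constants, and raising. These are extended to sequents, shown to
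preserve wellformedness, and shown to commute with one another. The
treatment of case analysis then takes seven further lemmas.

Three decisions remove most of this work. First, we regard terms as
simply typed $\lambda$-terms modulo $\beta\eta$, and we allow
substitution for nominal constants just as for variables. The four
operations become instances of one total operation, and every
commutation property follows from its associativity. Second, we observe
that the height of an LF derivation depends only on the term being typed.
Induction then reduces to choosing a counterexample of least height, and
no meta-theorem has to keep track of the shape of derivations. Third, we
follow one counterexample upwards through a rule. For case analysis,
what this requires is that a valuation which factors through a
substitution can be lifted to the substituted sequent. This one fact
(Lemma~\ref{lem:lift}) accounts both for exposing a new block of a
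context variable and for applying a unifier.

The remaining sections proceed as follows. Section~\ref{sec:lf} sets up
LF and derives the meta-theorems we need from one substitution lemma.
Section~\ref{sec:logic} defines the logic.
Section~\ref{sec:system} presents the proof rules in groups and proves
each group correct, arriving at the main result in
Theorem~\ref{th:main}. Section~\ref{sec:compare} matches our definitions
with those of~\cite{ns21}, and records where the latter need adjustment.
Section~\ref{sec:related} discusses related work and the origins of the
ideas we use.

\section{LF and a Single Notion of Substitution}\label{sec:lf}

We work with canonical LF~\cite{hl,wcpw} over a fixed well-formed
signature $\Sigma$. As in \logic, the variables that an LF context
declares are represented by nominal constants, which we call
\emph{names}.

\subsection{Expressions and Substitutions}

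\emph{Arities} are the simple types generated from one base type $o$. The
erasure $A^-$ of an LF type is $o$ if $A$ is atomic, and
$(\Pi x{:}A.B)^-=A^-\to B^-$. A constant $c:A$ of $\Sigma$ has arity
$A^-$. For each arity there are countably infinitely many term variables
$x$ and names $n$. \emph{Terms} are the simply typed $\lambda$-terms over
these symbols, taken modulo $\alpha\beta\eta$-conversion. We use the
following classical fact; see, e.g.,~\cite{bds}.

\begin{theorem}\label{th:nf}
Every simply typed $\lambda$-term is $\beta\eta$-equal to an $\eta$-long
$\beta$-normal term that is unique up to $\alpha$-conversion. This term
has the same type and no additional free symbols.
\end{theorem}

Statements about the shape of a term, or about the symbols occurring in
it, refer to this normal form. Thus a term of function arity is an
abstraction, and a term of arity $o$ has the form
$h\,\bar M=h\,M_1\cdots M_k$, where the \emph{head} $h$ is a constant,
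variable or name. Types and contexts are given by
\[
A,B ::= a\,\bar M \mid \Pi x{:}A.B
\qquad\qquad
G,H ::= \cdot \mid \Gamma \mid G,n:A .
\]
Here $\Gamma$ is a context variable, $x$ and $n$ have arity $A^-$, and
the arguments of the type constant $a$ agree in number and arity with its
kind. We write $P,Q$ for atomic types. An expression is \emph{closed} if
it has no free term or context variables; it may contain names. It
\emph{avoids} a set of names if none of them occurs in it.

A \emph{substitution} $\tau$ maps finitely many term variables and names
to terms of the same arities, and finitely many context variables to
contexts. It fixes all other symbols. We write $E\tau$ for the
capture-avoiding application of $\tau$ to an expression $E$; names that
are declared in $E$ must be mapped to names. Substitution preserves
arities and erasures. If $\tau\tau'$ is the substitution
$s\mapsto(s\tau)\tau'$, then
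\begin{equation}\label{eq:comp}
(E\tau)\tau'=E(\tau\tau'),
\end{equation}
since this is true before passing to $\beta\eta$-classes and substitution
respects conversion. Moreover, $E\tau$ depends only on the images of the
symbols occurring in $E$, and contains only symbols from those images.
Hence two chains of substitutions agree on $E$ as soon as they agree on
each symbol in $E$. All the equations between substitutions below are
checked in this way. A \emph{permutation} $\pi$ is a substitution that
permutes the names and fixes all variables.

On these expressions, the hereditary substitution of~\cite{ns21} computes
$E\tau$. Indeed, its only recursive call on something other than a
subterm is made at a smaller arity, so induction on arities and then on
terms shows that it returns a long normal form. Each of its clauses is a
congruence or a $\beta$-step, so Theorem~\ref{th:nf} identifies the
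result. We shall not need this algorithm again.

\subsection{Typing Judgements and Their Properties}

Figure~\ref{fig:lf} defines the judgement $G\vdash E:Z$ on closed
expressions, where either $E$ is a term and $Z$ a type, or $E$ is a type
and $Z$ is $\Type$. We abbreviate
$\Pi x_1{:}A_1\ldots\Pi x_k{:}A_k.Z$ by $\Pi\bar x{:}\bar A.Z$, and the
simultaneous substitution $[\bar M/\bar x]$ by $[\bar M]$. The usual
rules consume the arguments of a head one at a time. By~\eqref{eq:comp}
the substitutions they make compose to $[\bar M]$, so they derive the
same judgements as \rn{app}.

\begin{figure}[htb]
\[
\rul{G,n:A\vdash M[n/x]:B[n/x]}{G\vdash\lambda x.M:\Pi x{:}A.B}{lam}
\qquad
\rul{G\vdash A:\Type\qquad G,n:A\vdash B[n/x]:\Type}
    {G\vdash\Pi x{:}A.B:\Type}{pi}
\]
\[
\rul{h:\Pi\bar x{:}\bar A.Z\text{ is in $\Sigma$ or $G$}\qquad
     G\vdash M_i:A_i[\bar M]\quad(1\le i\le k)}
    {G\vdash h\,\bar M:Z[\bar M]}{app}
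\]
\caption{LF Typing. In \rn{lam} and \rn{pi}, $n$ does not occur in the
conclusion. In \rn{app}, $Z$ is an atomic type or $\Type$.}
\label{fig:lf}
\end{figure}

A closed context is \emph{legal} if it declares no name twice and each
declaration $n:A$ in it satisfies $G\vdash A:\Type$, where $G$ is the
part preceding that declaration. A closed triple $\atm{G}{M:A}$
\emph{holds} if $G$ is legal, $G\vdash A:\Type$ and $G\vdash M:A$. It is
immediate from the rules that if $G\vdash E:Z$, then every name in $E$ is
declared in $G$. In particular, a type in a legal context mentions only
names declared before it. Since $\Sigma$ is well-formed, it contains no
names or free variables, it declares each constant once, and
$\cdot\vdash A:\Type$ for each of its term constants $c:A$.

\begin{lemma}\label{lem:subst}
Suppose that $G\vdash E:Z$, that $H$ is a closed context, and that $\tau$
maps names to closed terms. Suppose also that each declaration $n:A$ of
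$G$ whose name occurs in $E$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $n\tau$ is a name and $n\tau:A\tau$ is a declaration of $H$;
\item[(b)] $H\vdash n\tau:A\tau$.
\end{enumerate}
Then $H\vdash E\tau:Z\tau$.
\end{lemma}

\begin{proof}
Let $r$ bound the sizes of the arities of the names for which (b) is
used. Sizes are positive, so $r=0$ means that only (a) is used. We argue
by induction on $r$ and then on the derivation.

Suppose that the last rule is \rn{lam} or \rn{pi}, and consider the
premise with the new declaration $n:A$. Choose $n'$ not occurring in $H$,
$E\tau$ or $Z\tau$, redefine $n\tau$ to be $n'$, and extend $H$ by
$n':A\tau$. As $n$ does not occur in the conclusion, the effect of $\tau$
on its parts is unchanged. The new declaration satisfies (a). The old
ones retain (a) or (b); for (b), apply the case $r=0$ with the identity
substitution. The induction hypothesis now supplies the premises for
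deriving $H\vdash E\tau:Z\tau$ by the same rule.

Suppose that the last rule is \rn{app}, with $E=h\,\bar M$. The induction
hypothesis gives $H\vdash M_i\tau:(A_i\tau)[\bar M\tau]$ for all $i$. If
$h$ is a constant or its declaration satisfies (a), we conclude by
\rn{app}. Otherwise $h$ has a type $\Pi\bar x{:}\bar A.Q$, and
$h\tau=\lambda\bar x.R$ has type $\Pi\bar x{:}\bar A\tau.Q\tau$ in $H$.
Inverting \rn{lam} yields, for fresh $\bar n$,
\[
H,\ n_1:(A_1\tau)[\bar n],\ \ldots,\ n_k:(A_k\tau)[\bar n]\ \vdash\
R[\bar n]:(Q\tau)[\bar n].
\]
For the substitution $[\bar M\tau/\bar n]$ with target $H$, the
declarations of $H$ satisfy (a) and those of the $n_i$ satisfy (b). The
arities of the $n_i$ are smaller than that of $h$. The outer induction
hypothesis therefore gives
$H\vdash R[\bar M\tau]:(Q\tau)[\bar M\tau]$, which is the judgement
sought.
\end{proof}

\begin{lemma}\label{lem:lf}
The following are true of closed expressions.
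\begin{enumerate}
\item Permutations preserve derivability and legality.
\item If $G\vdash E:Z$ and $H$ contains each declaration of $G$ whose
name occurs in $E$, then $H\vdash E:Z$.
\item If $\atm{G,n:B,G'}{M:A}$ holds and $G\vdash N:B$, then
$\atm{G,G'[N/n]}{M[N/n]:A[N/n]}$ holds.
\item If $n$ does not occur in $\atm{G}{\lambda x.M:\Pi x{:}A.B}$, then
this triple holds exactly when $\atm{G,n:A}{M[n/x]:B[n/x]}$ does.
\item Let $G$ be legal and let $h:\Pi\bar x{:}\bar A.Q$ be in $\Sigma$ or
$G$. Then $\atm{G}{h\,\bar M:P}$ holds exactly when $P=Q[\bar M]$ and
every $\atm{G}{M_i:A_i[\bar M]}$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Clauses 1 and 2 follow from Lemma~\ref{lem:subst}, using (a) alone, with
$\tau$ the permutation and the identity respectively.

In clause 3, $n$ does not occur in $G$ or $B$. For any initial segment
$G_0$ of $G'$, Lemma~\ref{lem:subst} with $\tau=[N/n]$ carries judgements
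from $G,n:B,G_0$ to $G,G_0[N/n]$: the declaration of $n$ satisfies (b) by
clause 2, and the others satisfy (a). Apply this to the types in $G'$, to
$A$ and to $M$.

For clause 4, we may by clause 1 take the fresh name in \rn{lam} and
\rn{pi} to be $n$. The two triples then unfold to the same requirements.

In clause 5, $h$ has only one declaration. So $G\vdash h\,\bar M:P$ is
equivalent to $P=Q[\bar M]$ together with the judgements
$G\vdash M_i:A_i[\bar M]$. It remains to see that these judgements make
each $A_i[\bar M]$ and $Q[\bar M]$ a type in $G$. Clause 2 gives
$G\vdash\Pi\bar x{:}\bar A.Q:\Type$. By inversion of \rn{pi}, each
$A_i[\bar n]$ and $Q[\bar n]$ is a type in an extension of $G$ by fresh
declarations $n_j:A_j[\bar n]$. Now apply Lemma~\ref{lem:subst} with
$\tau=[\bar M/\bar n]$ and $H=G$.
\end{proof}

\subsection{The Heights of Derivations}\label{ssec:heights}

The shape of a derivation of $G\vdash M:A$ is dictated by $M$. With
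leaves at height $0$, its height is the number $|M|$ defined by
\[
|\lambda x.M|=|M|+1,\qquad
|h\,M_1\cdots M_k|=\max\{0,|M_1|+1,\ldots,|M_k|+1\}.
\]
We use only the following properties of this measure.
\begin{enumerate}
\item[(H1)] Replacing variables or names by names does not change it,
$|\lambda x.M|=|M|+1$, and $|M_i|<|h\,\bar M|$ for each $i$.
\item[(H2)] If $|M_i|<m$ for each $i$, then $|h\,\bar M|\le m$.
\end{enumerate}

\section{The Logic and Its Interpretation}\label{sec:logic}

A \emph{block schema} has the form $\{\bar x\}\,y_1:A_1,\ldots,y_k:A_k$,
where $A_i$ contains no names and has its free variables among
$\bar x,y_1,\ldots,y_{i-1}$. Replacing $\bar y$ by names $\bar n$ and
$\bar x$ by terms $\bar t$ produces a \emph{block} with \emph{witnesses}
$\bar t$. The block is \emph{built from} a set if that set contains
$\bar n$ and the names and free variables of $\bar t$. A \emph{context
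schema} $\CC$ is a finite list of block schemas, whose blocks we call
$\CC$-blocks. An \emph{instance} of $\CC$ is a concatenation of closed
$\CC$-blocks.

If $\tau$ maps names to names, it takes a block with witnesses $\bar t$
to one with witnesses $\bar t\tau$. Consequently,
\begin{equation}\label{eq:wit}
\text{a closed block that avoids a finite set $K$ has closed witnesses
that avoid $K$.}
\end{equation}
To see this, replace the members of $K$ and the free variables of the
witnesses by names outside $K$; the block is unchanged.

The formulas of \logic\ are
\[
F ::= \atm{G}{M:A}^\kappa \mid \top \mid \bot \mid F\supset F \mid
F\wedge F \mid F\vee F \mid \forall x.F \mid \exists x.F \mid
\Pi\,\Gamma{:}\CC.F,
\]
where $M$ has arity $A^-$. The \emph{annotation} $\kappa$ is empty, or is
$@^p$ or $*^p$ for an index $p\ge1$. Substitution extends to formulas,
leaving annotations and schemas untouched.

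\begin{definition}
A \emph{height assignment} $\Upsilon$ maps indices to natural numbers. A
closed atom $\atm{G}{M:A}^\kappa$ is \emph{true} under $\Upsilon$ if the
triple holds and, in addition, $|M|\le\Upsilon(p)$ when $\kappa=@^p$ and
$|M|<\Upsilon(p)$ when $\kappa=*^p$. Truth extends to all closed formulas
by reading the connectives classically, letting $x$ range over the closed
terms of its arity, and letting $\Pi\,\Gamma{:}\CC$ range universally
over the instances of $\CC$.
\end{definition}

\begin{lemma}\label{lem:equiv}
For a closed formula $F$ and a permutation $\pi$, $F$ is true under
$\Upsilon$ if and only if $F\pi$ is.
\end{lemma}

\begin{proof}
We use induction on the number of logical symbols. Atoms are covered by
Lemma~\ref{lem:lf}(1) and (H1). For a quantifier, $\pi$ is a bijection of
its range, and $F[u/x]\pi=F\pi[u\pi/x]$; the same equation holds for
context variables.
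\end{proof}

\section{The Coherence and Soundness of the Proof System}
\label{sec:system}

We first define sequents and establish three facts about their
valuations. The four subsections that follow treat the core rules, the
rules for atomic formulas, induction, and the rules for LF meta-theorems.
The last subsection collects the results.

\subsection{Sequents and Their Refutations}\label{ssec:sequents}

\begin{definition}
A \emph{prefix} $\PP=\NN;\Psi;\Xi$ consists of a finite set $\NN$ of
names (the \emph{support}), a finite set $\Psi$ of term variables, and a
finite set $\Xi$ of \emph{entries}
$\Gamma{\uparrow}\NN_\Gamma:\CC[G_1;\ldots;G_l]$ for distinct context
variables. We call $\NN_\Gamma$ the \emph{exclusion set} of $\Gamma$ and
the $G_j$ its \emph{listed blocks}. The entry is well-formed if
$\NN_\Gamma\subseteq\NN$ and each $G_j$ is a $\CC$-block built from
$(\NN\setminus\NN_\Gamma)\cup\Psi$, and $\PP$ is well-formed if its
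entries are. An expression is \emph{over} $\PP$ if its names and free
variables belong to $\PP$. A \emph{sequent} $\PP;\Omega\To F$, where
$\Omega$ is a finite set of formulas, is well-formed if $\PP$ is
well-formed and all the formulas are over $\PP$.
\end{definition}

\begin{definition}\label{def:val}
A \emph{valuation} for a well-formed prefix is a substitution $\rho$ for
its term and context variables such that
\begin{enumerate}
\item[(V1)] for $x\in\Psi$, the term $x\rho$ is closed and avoids $\NN$;
\item[(V2)] for each entry
$\Gamma{\uparrow}\NN_\Gamma:\CC[G_1;\ldots;G_l]$, the context
$\Gamma\rho$ avoids $\NN_\Gamma$ and is the concatenation of a sequence
of closed $\CC$-blocks that has $G_1\rho,\ldots,G_l\rho$ as a
subsequence.
\end{enumerate}
The pair $(\Upsilon,\rho)$ \emph{refutes} a well-formed sequent
$\PP;\Omega\To F$ if, under $\Upsilon$, all the formulas in $\Omega\rho$
are true and $F\rho$ is false. The sequent is \emph{valid} if it has no
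refutation.
\end{definition}

A rule is \emph{coherent} if each instance with a well-formed conclusion
has well-formed premises. It is \emph{sound} if, in each such instance,
some premise has a refutation whenever the conclusion has one. Only the
induction rule will require a change to $\Upsilon$, so elsewhere we
suppress it.

Because substitution preserves arities, coherence is only a question of
scope, and most of it can be settled at once. In every rule below, the
formulas of a premise are assembled by substitution from parts of the
conclusion, from $\Sigma$ and the schemas, from expressions required to
be over the prefix, and from symbols that the rule puts into the prefix.
They are therefore over the prefix of that premise. It remains to check
this prefix when it differs from that of the conclusion.

The commonest change is the following. We say that $\PP'$ \emph{extends}
$\PP$ if it arises by adding new names to the support, adding some of
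these new names to exclusion sets, and adding new term variables and
entries. An extension of a well-formed prefix is well-formed as soon as
its new entries are, since the old listed blocks are built without the
new names.

\begin{lemma}[Renaming]\label{lem:rename}
Let $\rho$ be a valuation for $\PP=\NN;\Psi;\Xi$ and let the permutation
$\pi$ fix each name in $\NN$. Applying $\pi$ to the values of $\rho$
gives a valuation $\rho^\pi$ with $E\rho^\pi=E\rho\pi$ for all $E$ over
$\PP$. The two valuations make the same formulas over $\PP$ true. Given a
finite set $K$ disjoint from $\NN$, we can choose $\pi$ so that the
values of $\rho^\pi$ avoid $K$.
\end{lemma}

\begin{proof}
The equation holds on each symbol of $\PP$. Conditions (V1) and (V2)
persist because $\pi$ preserves blocks and the avoidance of subsets of
$\NN$. Truth is preserved by Lemma~\ref{lem:equiv}. For the last claim,
swap the members of $K$ with names outside $\NN\cup K$ that occur in no
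value of $\rho$.
\end{proof}

Let $D$ be a finite set of names, listed as $\bar n$. We write $x^D$ for
the term $x'\,\bar n$, where $x'$ is a new variable whose arity gives
this term the arity of $x$. This is $x$ \emph{raised} over $D$.

\begin{lemma}[Raising]\label{lem:raise}
Let $D\subseteq\NN$, and let $u$ be a closed term of the arity of $x$
that avoids $\NN\setminus D$. Then $x'$ can be given a closed value that
avoids $\NN$ and turns $x^D$ into $u$.
\end{lemma}

\begin{proof}
Take the value $\lambda\bar v.\,u[\bar v/\bar n]$.
\end{proof}

Case analysis applies substitutions to sequents in the following way.

\begin{definition}\label{def:inst}
Let $\Sq$ be a well-formed sequent with prefix $\NN;\Psi;\Xi$, let $Y$ be
a finite set of term variables, and let $K$ be a finite set of names
disjoint from $\NN$. Let $\theta$ be a substitution for term variables
such that, for $x\in\Psi$, the term $x\theta$ has its free variables in
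$Y$ and its names in $K$. Write $\hat\theta$ for $\theta$ followed by
$[y^K/y]_{y\in Y}$. The sequent $\Sq\langle\theta,Y,K\rangle$ has support
$\NN\cup K$ and term variables $\{y'\mid y\in Y\}$, and is otherwise
obtained by applying $\hat\theta$ to the formulas and listed blocks of
$\Sq$.
\end{definition}

\begin{lemma}[Lifting]\label{lem:lift}
The sequent $\Sq\langle\theta,Y,K\rangle$ is well-formed. Let $\rho$ be a
valuation for the prefix of $\Sq$, and suppose that some substitution
$\delta$ for term variables satisfies $x\rho=x\theta\delta$ for all
$x\in\Psi$. Then the prefix of $\Sq\langle\theta,Y,K\rangle$ has a
valuation $\rho'$ such that $E\hat\theta\rho'=E\rho$ for all $E$ over the
prefix of $\Sq$. In particular, if $\rho$ is a refutation, so is $\rho'$.
\end{lemma}

\begin{proof}
In formulas and witnesses, $\hat\theta$ replaces the variables of $\Psi$
by terms that use only the $y'$ and names from $K$. As $K$ meets no
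exclusion set, the new sequent is well-formed.

Let $\gamma$ map each name in $\NN$, and each variable free in some
$y\delta$ with $y\in Y$, to a name outside $\NN$. The terms
$y\delta\gamma$ are closed and avoid $\NN$. By Lemma~\ref{lem:raise}, we
can choose closed values $y'\rho'$ that avoid $\NN\cup K$ and satisfy
$y^K\rho'=y\delta\gamma$. Put $\Gamma\rho'=\Gamma\rho$ for all context
variables. For $x\in\Psi$ we have
\[
x\hat\theta\rho'\;=\;x\theta\delta\gamma\;=\;x\rho\gamma\;=\;x\rho .
\]
The first equation holds because the variables of $x\theta$ lie in $Y$
and its names lie in $K$, which $\gamma$ fixes. The last holds by (V1).
Thus $\hat\theta\rho'$ and $\rho$ agree on every symbol in the prefix of
$\Sq$, and hence on every $E$ over it. This includes the listed blocks,
so $\rho'$ inherits (V2) from $\rho$.
\end{proof}

\subsection{The Core Rules}

The calculus contains weakening, contraction, cut, and the rules of
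Gentzen's LJ for $\top$, $\bot$, $\wedge$, $\vee$ and $\supset$. These
leave the prefix unchanged, and a cut formula must be over the prefix.
The other core rules appear in Figure~\ref{fig:core}. From now on, $\NN$
denotes the support of $\PP$. The provisos are as follows.

\begin{figure}[htb]
\[
\rul{\PP';\Omega\To F}{\PP;\Omega\To F}{ctx-str}\qquad
\rul{\PP;\Omega\To F}{\PP';\Omega\To F}{ctx-wk}\qquad
\rul{F'\in\Omega\qquad F'\pi\succeq F}{\PP;\Omega\To F}{id}
\]
\[
\rul{\PP;\Omega,F[t/x]\To F'}{\PP;\Omega,\forall x.F\To F'}{$\forall$-L}
\qquad
\rul{\PP,x';\Omega\To F[x^{\NN}/x]}{\PP;\Omega\To\forall x.F}{$\forall$-R}
\]
\[
\rul{\PP,x';\Omega,F[x^{\NN}/x]\To F'}
    {\PP;\Omega,\exists x.F\To F'}{$\exists$-L}
\qquad
\rul{\PP;\Omega\To F[t/x]}{\PP;\Omega\To\exists x.F}{$\exists$-R}
\]
\[
\rul{\PP;\Omega,F[G/\Gamma]\To F'}
    {\PP;\Omega,\Pi\,\Gamma{:}\CC.F\To F'}{$\Pi$-L}
\qquad
\rul{\PP,\Gamma'{\uparrow}\emptyset:\CC[\,];\Omega\To F[\Gamma'/\Gamma]}
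    {\PP;\Omega\To\Pi\,\Gamma{:}\CC.F}{$\Pi$-R}
\]
\caption{The Core Rules that Involve the Prefix}\label{fig:core}
\end{figure}

\begin{itemize}
\item In \rn{ctx-str} and \rn{ctx-wk}, $\PP'$ extends $\PP$. The first
rule requires the new entries to be well-formed. The second requires the
listed blocks and the formulas to meet the wellformedness conditions
relative to $\PP$.
\item In \rn{id}, the permutation $\pi$ moves only names that lie in
$\NN$ and in the exclusion set of every context variable free in $F'$.
The relation $F_1\succeq F_2$ means that the two formulas differ at most
in their annotations, with that of $F_1$ at least as strong at each
positive atom and that of $F_2$ at least as strong at each negative atom.
Here $*^p$ is stronger than $@^p$, and both are stronger than the empty
annotation.
\item The variables $x'$ and $\Gamma'$ are new, and $t$ and $G$ are over
$\PP$. The context $G$ is a concatenation of $\CC$-blocks, possibly
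preceded by a context variable whose entry has the schema $\CC$.
\end{itemize}

\begin{theorem}\label{th:core}
The core rules are coherent and sound.
\end{theorem}

\begin{proof}
The premise of \rn{ctx-wk} is well-formed by the proviso, given that a
name dropped from the support is also dropped from the exclusion sets. In
the other rules the prefix is unchanged, or is extended with any new
entries being well-formed. For soundness, let $\rho$ refute the
conclusion.

For the rules of LJ, the truth tables show that $\rho$ refutes a premise.
For \rn{$\forall$-L} and \rn{$\exists$-R}, $\rho$ refutes the premise
because $t\rho$ is closed and $F[t/x]\rho=F\rho[t\rho/x]$. The same
applies to \rn{$\Pi$-L}, since $G\rho$ is an instance of $\CC$.

For \rn{$\forall$-R} there is a closed $u$ that makes $F\rho[u/x]$ false,
and for \rn{$\exists$-L} one that makes it true. Use
Lemma~\ref{lem:raise} to extend $\rho$ so that $x^{\NN}$ becomes $u$. For
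\rn{$\Pi$-R}, extend $\rho$ by mapping $\Gamma'$ to an instance $H$ of
$\CC$ for which $F\rho[H/\Gamma]$ is false.

For \rn{ctx-wk}, restrict $\rho$ to the variables of $\PP$. For
\rn{ctx-str}, Lemma~\ref{lem:rename} lets us assume that $\rho$ avoids
the new names. Map each new term variable to a name outside the support
of $\PP'$. Then map each new context variable to the concatenation of its
instantiated listed blocks, which avoids its exclusion set by
wellformedness and (V1).

For \rn{id}, (V1) and (V2) show that $\pi$ fixes the values of the free
variables of $F'$. Hence $F'\pi\rho=F'\rho\pi$, and this formula is true
by Lemma~\ref{lem:equiv}. We have $F'\pi\rho\succeq F\rho$, and truth is
monotone in positive atoms and antitone in negative ones. So $F\rho$ is
true, and the conclusion has no refutation.
\end{proof}

\subsection{Rules for Atomic Formulas}

Let $G$ be a context over $\PP$. Its \emph{explicit bindings} are the
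declarations in the listed blocks of the context variable that begins
$G$, if there is one, followed by the declarations written in $G$. By
(V2), their instances under a valuation $\rho$ form a subsequence of
$G\rho$.

For $n\notin\NN$, let $\PP+_Gn$ be the extension of $\PP$ that adds $n$
to the support and to the exclusion set of the context variable that
begins $G$, if there is one. A valuation for $\PP$ that avoids $n$ is
also a valuation for $\PP+_Gn$. Finally, let $\kd$ be empty if $\kappa$
is empty, and $*^p$ if $\kappa$ is $@^p$ or $*^p$. This notation lets us
treat the plain and annotated versions of a rule together.

\subsubsection{Rules that Unfold a Given Term}

Three of the rules appear in Figure~\ref{fig:atomic}. In the two right
rules, $\kappa$ is empty or $@^p$. In \rn{atm-app-R}, the declaration
$h:\Pi\bar x{:}\bar A.Q$ is in $\Sigma$ or is an explicit binding of $G$,
and some member of $\Omega$ is an atom with context $G$.

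\begin{figure}[htb]
\[
\rul{\PP+_Gn;\ \Omega,\atm{G,n:A}{M[n/x]:B[n/x]}^{\kd}\To F}
    {\PP;\ \Omega,\atm{G}{\lambda x.M:\Pi x{:}A.B}^\kappa\To F}{atm-abs-L}
\]
\[
\rul{\PP+_Gn;\ \Omega\To\atm{G,n:A}{M[n/x]:B[n/x]}^{\kd}}
    {\PP;\ \Omega\To\atm{G}{\lambda x.M:\Pi x{:}A.B}^\kappa}{atm-abs-R}
\]
\[
\rul{\PP;\ \Omega\To\atm{G}{M_i:A_i[\bar M]}^{\kd}\quad(1\le i\le k)}
    {\PP;\ \Omega\To\atm{G}{h\,\bar M:Q[\bar M]}^\kappa}{atm-app-R}
\]
\caption{Rules that Unfold an Atomic Formula}\label{fig:atomic}
\end{figure}

\begin{theorem}\label{th:unfold}
The rules in Figure~\ref{fig:atomic} are coherent and sound.
\end{theorem}

\begin{proof}
The prefix is unchanged or is extended without new entries, so the rules
are coherent. Let $\rho$ refute the conclusion.

For the abstraction rules, assume by Lemma~\ref{lem:rename} that $\rho$
avoids $n$. It is then a valuation for $\PP+_Gn$, and $n$ does not occur
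in the instance of the conclusion. By Lemma~\ref{lem:lf}(4), the
instances of the two displayed triples hold or fail together. By (H1),
the height of the term in the premise is one less than that in the
conclusion. So $\rho$ refutes the premise.

For \rn{atm-app-R}, the atom in $\Omega$ makes $G\rho$ legal. If the
goals of all the premises were true under $\rho$, then the goal of the
conclusion would be true by Lemma~\ref{lem:lf}(5) and, when
$\kappa=@^p$, by (H2).
\end{proof}

\subsubsection{The Case Analysis Rule}

The conclusion of \rn{atm-app-L} is a well-formed sequent $\Sq$ with
prefix $\NN;\Psi;\Xi$ and a distinguished assumption
$\atm{G}{R:P}^\kappa$, where $P$ is atomic. Its premises are generated in
two stages. The first selects a head for $R$, exposing a further block of
the context variable if necessary.

\begin{definition}\label{def:heads}
The \emph{candidates} for $\Sq$ are the following pairs.
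\begin{enumerate}
\item The pairs $(\Sq,h:A)$, where $h:A$ declares a term constant in
$\Sigma$ or is an explicit binding of $G$.
\item The pairs obtained as follows, if $G$ begins with a variable whose
entry is $\Gamma{\uparrow}\NN_\Gamma:\CC[G_1;\ldots;G_l]$. Let $\NN_b$ be
the set of names declared by the explicit bindings of $G$, let $\NN_j$ be
the set of those declared in $G_1,\ldots,G_j$, and let
$\NN_o=\NN\setminus(\NN_\Gamma\cup\NN_b)$. Choose a position
$0\le j\le l$, a block schema $\{\bar x\}\,\bar y:\bar A$ of $\CC$, and
distinct names $\bar n$ for $\bar y$. Each $n_i$ must be either a member
of $\NN_o$ or the first name of its arity, in a fixed enumeration,
outside $\NN\cup\{n_1,\ldots,n_{i-1}\}$. Put
\[
K=\{\bar n\}\setminus\NN,\qquad D=\NN_o\cup\NN_j\cup K,
\]
and let $\Delta$ be the block with names $\bar n$ and witnesses $x_i^D$.
Obtain $\Sq'$ from $\Sq\langle\mathrm{id},\Psi,K\rangle$ by adding the
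new variables $x_i'$ and listing $\Delta$ for $\Gamma$ after the first
$j$ blocks. Each declaration $h:A$ of $\Delta$ gives a candidate
$(\Sq',h:A)$.
\end{enumerate}
The distinguished assumption of $\Sq'$ is the image of that of $\Sq$.
\end{definition}

The second stage unifies the assumption with a generic application of the
selected head. In describing it, we reuse the letters $\Sq$, $\NN$,
$\Psi$, $G$, $R$ and $P$ for the sequent of the candidate and its parts.

\begin{definition}\label{def:cases}
Given a candidate $(\Sq,h:\Pi\bar x{:}\bar A.Q)$, let $t_i=x_i^{\NN}$. A
\emph{solution} is a substitution $\theta$ for term variables whose
values avoid $\NN$ and that satisfies
\[
R\theta=(h\,\bar t\,)\theta,\qquad P\theta=Q[\,\bar t\,]\theta,
\]
together with a finite set $\Psi_\theta$ of term variables that includes
those free in its values. A set $U$ of solutions is \emph{covering} if,
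for each solution $\theta_0$ that gives closed values to the variables in
$\Psi$ and $\bar t$, there are $\theta\in U$ and a substitution $\delta$
for term variables such that $x\theta_0=x\theta\delta$ for all
$x\in\Psi$.

The \emph{case} determined by a solution $\theta$ is constructed from
$\Sq\langle\theta,Y,K\rangle$, where
$Y=(\Psi\setminus\mathrm{dom}\,\theta)\cup\Psi_\theta$ and $K$ is the set
of names in the values of $\theta$. The term $R\hat\theta$ has the form
$h\,\bar M$, and we replace the distinguished assumption by the formulas
\[
\atm{G\hat\theta}{M_i:(A_i\hat\theta)[\bar M]}^{\kd}\qquad(1\le i\le k).
\]
\end{definition}

An instance of \rn{atm-app-L} is given by choosing a covering set for
each candidate. Its premises are the cases determined by the members of
these sets.

\begin{theorem}\label{th:cases}
The rule \rn{atm-app-L} is coherent and sound.
\end{theorem}

\begin{proof}
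Coherence follows from the first claim of Lemma~\ref{lem:lift}, used once
in each stage. We need only add that $\Delta$ may be listed for $\Gamma$,
because $D\cup\{\bar n\}\subseteq(\NN\cup K)\setminus\NN_\Gamma$, and
that the $M_i$ are subterms of $R\hat\theta$ with arities $A_i^-$.

Let $\rho$ refute $\Sq$. The distinguished assumption is true under
$\rho$, so $G\rho$ is legal and $R\rho=h\,\bar N$ for some $h$ declared
in $\Sigma$ or $G\rho$.

\smallskip\noindent\emph{First stage.}
We find a candidate and a refutation of its sequent under which the
distinguished term has the candidate's head. If the declaration of $h$
comes from $\Sigma$ or from an explicit binding, $\Sq$ and $\rho$ will
do. Otherwise it lies in a block $\Delta_0$ of $\Gamma\rho$ that comes
after the first $j$ listed blocks and before the remaining ones, for some
$j$.

The names $\bar n$ declared by $\Delta_0$ lie outside $\NN_\Gamma$ by
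(V2). Since $G\rho$ is legal, they are distinct and lie outside $\NN_b$.
Each is therefore in $\NN_o$ or outside $\NN$. Those outside $\NN$ can be
moved to the names prescribed in Definition~\ref{def:heads} by a
permutation that fixes $\NN$ pointwise. By Lemma~\ref{lem:rename}, we may
thus assume that $j$, the schema of $\Delta_0$, and $\bar n$ form one of
the choices in that definition. Let $K$, $D$, $\Delta$ and $\Sq'$ be the
data for this choice.

By legality, $\Delta_0$ does not mention the names in
$\NN_b\setminus\NN_j$, which are declared after it. It also avoids
$\NN_\Gamma$. Hence it avoids $(\NN\cup K)\setminus D$, and
by~\eqref{eq:wit} it has closed witnesses $\bar u$ that avoid this set.
Lemma~\ref{lem:lift}, with $\delta$ the term part of $\rho$, gives a
refutation $\rho'$ of $\Sq\langle\mathrm{id},\Psi,K\rangle$ under which
all formulas, listed blocks and context variables have the same instances
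as before. Use Lemma~\ref{lem:raise}, for the support $\NN\cup K$, to
extend $\rho'$ so that $x_i^D\rho'=u_i$. Then $\Delta\rho'=\Delta_0$, so
(V2) holds for the longer list of blocks. Thus $\rho'$ refutes $\Sq'$,
and the head of the distinguished term is declared in $\Delta$.

\smallskip\noindent\emph{Second stage.}
We may now suppose that $(\Sq,h:\Pi\bar x{:}\bar A.Q)$ is a candidate,
that $\rho$ refutes $\Sq$, and that $R\rho=h\,\bar N$. By
Lemma~\ref{lem:lf}(5) and (H1), we have $P\rho=(Q\rho)[\bar N]$, and the
formulas
\begin{equation}\label{eq:args}
\atm{G\rho}{N_i:(A_i\rho)[\bar N]}^{\kd}\qquad(1\le i\le k)
\end{equation}
are true. Use Lemma~\ref{lem:raise} to extend the term part of $\rho$ to
a substitution $\theta_0$ with $t_i\theta_0=N_i$. This is a solution with
closed values. So the covering set contains a $\theta$ such that, for
some $\delta$, we have $x\rho=x\theta\delta$ for all $x\in\Psi$.
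Lemma~\ref{lem:lift} gives a refutation $\rho'$ of
$\Sq\langle\theta,Y,K\rangle$ with $E\hat\theta\rho'=E\rho$ for all $E$
over the prefix of $\Sq$. Taking $E=R$ shows that $M_i\rho'=N_i$. Hence
$\rho'$ turns the new assumptions into the true
formulas~\eqref{eq:args}, and it refutes the case determined by $\theta$.
\end{proof}

\subsection{The Rule for Induction on Heights}

Consider formulas with one hole that are generated by
\[
\Phi ::= [\ ]\supset F \mid F\supset\Phi \mid \forall x.\Phi \mid
\Pi\,\Gamma{:}\CC.\Phi .
\]
Fix such a $\Phi$ and a triple $\atm{G}{M:A}$. Write $\Phi(\kappa)$ for
the result of putting $\atm{G}{M:A}^\kappa$ in the hole, where the
quantifiers of $\Phi$ may bind its variables, and write $\Phi()$ when
$\kappa$ is empty. The induction rule is
\[
\rul{\PP;\ \Omega,\Phi(*^p)\To\Phi(@^p)}{\PP;\ \Omega\To\Phi()}{ind}
\]
where the index $p$ does not occur in the conclusion.

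\begin{theorem}\label{th:ind}
The rule \rn{ind} is coherent and sound.
\end{theorem}

\begin{proof}
Annotations have no bearing on wellformedness. Let $(\Upsilon,\rho)$
refute the conclusion. Since $\Phi()\rho$ is false, there are values for
the quantifiers on the path to the hole that make all the antecedents
along that path true, including the one in the hole, and make the final
consequent false. Call such a choice of values a \emph{failure}, and call
the height of the resulting instance of $M$ its \emph{weight}. Let $m$ be
the least weight of a failure.

Reset $\Upsilon(p)$ to $m$. This affects neither $\Omega\rho$ nor any
part of $\Phi\rho$ outside the hole. Now $\Phi(@^p)\rho$ is false,
because some failure has weight at most $m$, and $\Phi(*^p)\rho$ is true,
because none has weight less than $m$. We have refuted the premise.
\end{proof}

\subsection{Rules for the LF Meta-Theorems}

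Each of the last four rules concludes $\PP;\Omega\To F$, with $F$ as
follows:
\[
\begin{array}{ll}
\rn{LF-wk} & \atm{G}{M:A}^\kappa\supset\atm{G,n:B}{M:A}^\kappa\\[3pt]
\rn{LF-str} & \atm{G,n:B}{M:A}^\kappa\supset\atm{G}{M:A}^\kappa\\[3pt]
\rn{LF-perm} & \atm{G,n:B,n':B',G'}{M:A}^\kappa\supset
               \atm{G,n':B',n:B,G'}{M:A}^\kappa\\[3pt]
\rn{LF-inst} & \atm{G,n:B,G'}{M:A}\supset\atm{G}{N:B}\supset{}\\
 & \qquad\atm{G,G'[N/n]}{M[N/n]:A[N/n]}.
\end{array}
\]
In \rn{LF-wk} and \rn{LF-str}, $n$ must not occur in $M$, $A$ or the
explicit bindings of $G$. In \rn{LF-perm} it must not occur in $B'$. In
\rn{LF-inst}, the substitution acts on the types in $G'$. The rule
\rn{LF-wk} also requires that $n\in\NN_\Gamma$ if $G$ begins with
$\Gamma$. It is the only one of the four with premises, namely
$\PP';\Omega\To F'$ for each $(\PP',F')\in\Dec(\PP,G,B)$, where
\begin{align*}
\Dec(\PP,G,a\,\bar M)
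 &=\bigl\{(\PP,\atm{G}{M_i:A_i[\bar M]})\bigm|1\le i\le k\bigr\},\\
\Dec(\PP,G,\Pi x{:}B_1.B_2)
 &=\Dec(\PP,G,B_1)\cup
   \Dec\bigl(\PP+_Gn_1,\,(G,n_1:B_1),\,B_2[n_1/x]\bigr).
\end{align*}
Here $a:\Pi\bar x{:}\bar A.\Type$ is in $\Sigma$, and $n_1$ is a name
outside the support of $\PP$.

\begin{theorem}\label{th:meta}
These four rules are coherent and sound.
\end{theorem}

\begin{proof}
The prefixes produced by $\Dec$ are extensions without new entries, which
gives coherence. Let $\rho$ be a valuation that makes $\Omega$ and the
antecedents of $F$ true, and suppose that the premises, if any, are
valid. We show that the consequent of $F$ is true. The first three rules
change neither $M$ nor $\kappa$, so annotations can be ignored. Since the
conclusion is well-formed, $n\in\NN$. By (V1), $\rho$ therefore
introduces $n$ into no term or type.

For \rn{LF-str} and \rn{LF-perm}, it follows that the provisos on $M$,
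$A$ and $B'$ remain true after instantiation. Lemma~\ref{lem:lf}(2) then
transfers each judgement that the consequent needs, including those that
make its context legal. For \rn{LF-inst}, it follows that
$E[N/n]\rho=E\rho[N\rho/n]$ for every term or type $E$ over $\PP$, and
Lemma~\ref{lem:lf}(3) applies.

For \rn{LF-wk}, the provisos together with (V1) and (V2) show that $n$
does not occur in $G\rho$. By Lemma~\ref{lem:lf}(2), it suffices to prove
that $G\rho\vdash B\rho:\Type$. We prove this by induction on the number
of occurrences of $\Pi$ in $B$, for all $\PP$, $G$ and $\rho$ such that
$\Omega\rho$ is true, $G\rho$ is legal, and the sequents given by
$\Dec(\PP,G,B)$ are valid. If $B$ is atomic, these sequents supply the
premises of \rn{app}. Let $B=\Pi x{:}B_1.B_2$. By
Lemmas~\ref{lem:rename} and~\ref{lem:lf}(1) we may assume that $\rho$
avoids $n_1$, so that it is a valuation for $\PP+_Gn_1$. The induction
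hypothesis gives $G\rho\vdash B_1\rho:\Type$, so $(G,n_1:B_1)\rho$ is
legal. A second use of the hypothesis, followed by \rn{pi}, completes the
argument.
\end{proof}

\subsection{The Proof System as a Whole}

\begin{theorem}\label{th:main}
Every rule of the proof system is coherent and sound. Hence every sequent
in a derivation of a well-formed sequent is well-formed and valid. In
particular, a closed formula $F$ whose names lie in $\NN$ is true
whenever $\NN;\emptyset;\emptyset;\emptyset\To F$ is derivable.
\end{theorem}

\begin{proof}
Theorems~\ref{th:core}, \ref{th:unfold}, \ref{th:cases}, \ref{th:ind}
and~\ref{th:meta} cover all the rules. The second claim follows by
induction on the derivation. For the third, use the empty valuation.
\end{proof}

\section{Correspondence with the Original Presentation}
\label{sec:compare}

The logic and the rules above are those of~\cite{ns21} in a more compact
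notation. What we call a true formula is there called valid. A valuation
combines the term and context substitutions that identify a closed
instance of a sequent. Definition~\ref{def:heads} spells out the
functions \textsl{Heads}, \textsl{NamesLsts} and \textsl{AddBlock},
Definition~\ref{def:cases} spells out \textsl{Cases} and
\textsl{ReduceSeq}, and $\Dec$ is \textsl{Decompose}.

In three respects our rules are more permissive, which only strengthens
the theorem. The rule \rn{$\Pi$-L} imposes no condition on the exclusion
set of a context variable in $G$. The rule \rn{id} imposes none on bound
context variables. A covering set has to cover only closed solutions, and
only on $\Psi$.

At five points the text of~\cite{ns21} cannot be taken literally. We have
adopted what appears to be intended.

\begin{enumerate}
\item Expressions such as $n$ and $y\,n_1\cdots n_k$ are used there as
canonical terms at function arities. We read them as their
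$\eta$-expansions.

\item We take the symbols added in \rn{ctx-str} and \rn{ctx-wk} to be
new. We also require the exclusion set of an entry added by \rn{ctx-str}
to lie in the enlarged support. This condition is missing from the
printed rule, and without it the premise need not be well-formed.

\item The definition of \textsl{AddBlock} asks that $\bar n$ be disjoint
from the set that is passed to it as $\NN_o$, but the function is called
on lists that meet this set. We apply its construction to all the lists
on which it is called.

\item In a closed instance of a sequent, the witnesses of unlisted blocks
are there confined to names that occur in the context substitution. This
is no restriction if $\Sigma$ provides a closed, name-free term of arity
$o$, since any name absent from a block can then be eliminated from its
witnesses. Otherwise it can make \rn{$\Pi$-R} unsound. For example, with
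$\Sigma=\{a:\Type\}$ and the schema $\{x{:}o\}\,y:a\to a$, a lone free
context variable could take only the empty value, whereas the quantifier
also ranges over nonempty contexts. We omit the restriction. This can
only add valuations, so validity in our sense implies validity in the
original sense.

\item Heights must count \rn{app} as one step, and leaves as $0$, for the
annotated \rn{atm-app-R} to be sound. Suppose instead that we count the
typing rules of~\cite{ns21}, which take one argument at a time. Given
$c:a$ and $s:a\to a$, the terms $c$ and $s\,c$ then have heights $2$ and
$4$. The sequent
\[
\emptyset;\emptyset;\emptyset;\
\atm{\cdot}{c:a}^{*^1}\To\atm{\cdot}{s\,c:a}^{@^1}
\]
is derivable by \rn{id} and \rn{atm-app-R}, but it is refuted by
$\Upsilon(1)=3$. Similarly, the instance of the rule with $k=0$ requires
a constant to have height $0$, because $\Upsilon(p)$ may be $0$.
\end{enumerate}

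Nothing is lost by the last choice. The other way of counting also gives
a function of the term that satisfies (H1), and we used (H2) only for the
annotated \rn{atm-app-R}. Our proof therefore shows every other rule to
be sound under either measure. Moreover, the validity of a sequent
without annotations does not involve heights. For such a sequent,
Theorem~\ref{th:main} yields validity in exactly the original sense,
whichever rules its derivation uses.

\section{Related Work and Conclusion}\label{sec:related}

We have proved the coherence and soundness of the proof system for
\logic, starting from the normal form theorem for simple types. The
logic, the rules and the theorem are due to Nadathur and
Southern~\cite{ns21}, and are also developed in Southern's
thesis~\cite{thesis}. The shorter accounts in~\cite{ns22,adelfa} only
outline the proof system. Johnson and Nadathur~\cite{jn} have since added
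a rule for transporting theorems between context schemas. They prove that
rule sound and refer to~\cite{ns21} for the underlying system; we have
not considered it here. We know of no proof for the original rules other
than that of their designers.

Several parts of our argument descend from that proof. It already uses
invariance under permutations and the content of Lemma~\ref{lem:raise}.
It also divides case analysis into the same two stages, and it renames
the support out of the substitution that relates a solution to its cover,
as $\gamma$ does in Lemma~\ref{lem:lift}. The savings lie in what
surrounds these steps. Equation~\eqref{eq:comp} replaces the permutation
and composition theorems for hereditary substitution, together with the
lemmas that commute term substitutions, context substitutions and
permutations. Context substitutions and permutations are never applied to
sequents. The seven lemmas on case analysis give way to two uses of
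Lemma~\ref{lem:lift}. Finally, attaching heights to terms lets us treat
plain and annotated rules in one pass, and reduces the justification of
induction to the choice of a minimum.

The general techniques involved are well established. The induction on
arities in Lemma~\ref{lem:subst} is that of Watkins et al.~\cite{wcpw}
and Harper and Licata~\cite{hl}; we have arranged the statement so that
it also yields renaming, weakening, strengthening and exchange. Treating
a head and all its arguments in one rule is characteristic of spine
calculi~\cite{cp}. The relation of hereditary substitution to
$\beta\eta$-equality is formalized by Keller and Altenkirch~\cite{ka},
and Abel~\cite{abel} treats the simultaneous version of the operation.
Raising comes from Miller~\cite{miller}, and the use of equivariance to
choose names freely from Gabbay and Pitts~\cite{gp}. Annotated induction
originates in Abella, where Gacek~\cite{gacek} justifies it by
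translation into a logic with an explicit induction rule. Our
justification is the classical argument by least counterexample. Passing
countermodels from conclusions to premises is likewise standard, for
instance in calculi for infinite descent~\cite{bs}.

\end{document}
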